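\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bfseries Lax systems with moving poles, the anti-self-dual\\ Yang--Mills hierarchy and the Ward conjecture}
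\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ward conjecture for two-dimensional $\mathfrak{sl}_n$ Lax systems whose simple poles move with the independent variables. For every choice of poles, the local solutions correspond bijectively to the normalized scale-invariant solutions of the anti-self-dual Yang--Mills (ASDYM) hierarchy, and the fields are derivatives of a relative coordinate. For the four-dimensional equations we obtain an exact criterion. If the poles define at least three foliations, a nondegenerate local reduction with finite-dimensional gauge group exists precisely when the poles are coplanar points of a rational space curve. The least size of the gauge matrices is $n$ times the least degree of such a curve. Three poles always satisfy the criterion, whereas an explicit system with four poles does not.
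\end{abstract}

\tableofcontents

\section{Introduction}

The anti-self-dual Yang--Mills (ASDYM) equations state that a connection is flat on a three-parameter family of null planes. Twistor theory converts this condition into a Riemann--Hilbert problem \cite{Ward77,MW}, and Sato theory converts it into a hierarchy of flows on a Grassmannian \cite{Takasaki84,Takasaki26}. Li and Zhang \cite{LZ} recently encoded the two dressing matrices of the hierarchy in an array $\{w_{ij}\}_{i,j\in\mathbb Z}$ of relative coordinates. From the constraint $\partial_0w_{ij}=[w_{ij},C]$ they obtained the AKNS, derivative NLS and Heisenberg ferromagnet systems.

Such results support Ward's conjecture that many, and perhaps all, integrable equations are reductions of the ASDYM equations or of their generalizations \cite{Ward85}. Examples have been produced with Lax pairs \cite{ACH}, twistor methods \cite{MW,MS}, conformal symmetries \cite{IP} and constraints on the ASDYM matrices \cite{LMZ1,LMZ2}. In the systems of \cite{LZ,LMZ1} the poles of the Lax pair are fixed. There is also a large class of systems whose poles move, going back to Burtsev, Zakharov and Mikhailov \cite{BZM} and developed on Hurwitz spaces in \cite{KK}. Its best known member is the Ernst equation, whose linear system in Alekseev's form has two moving poles \cite{Alekseev}, and which is a symmetry reduction of the ASDYM equations \cite{Witten,MW}.

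The works above construct reductions of particular systems. They give no criterion for a reduction to exist, and we know of no result that decides the question for three or more independently moving poles. We give such a criterion for the compatibility conditions $\cE(f)$ of
\begin{equation}\label{eq:lax}
d\Psi=\Omega(z)\Psi,\qquad \Omega(z)=\sum_{i=1}^k\frac{u_i\,df_i}{z-f_i},\qquad u_i\in\mathfrak{sl}_n(\bbC),
\end{equation}
where $f_1,\dots,f_k$ are prescribed functions of two variables. We prove the following.
\begin{enumerate}
\item Every system $\cE(f)$ arises from the ASDYM hierarchy, with gauge group $\SL_n$, when the translation constraint of \cite{LZ} is replaced by a scaling constraint. The correspondence is bijective on local solutions, and the $u_i$ are derivatives of $w_{00}$ (Theorems~\ref{thm:scaling} and~\ref{thm:restriction}).

\item Suppose that the $f_i$ define at least three foliations. Then $\cE(f)$ is a nondegenerate local reduction of the four-dimensional equations with $N\times N$ gauge potentials if and only if $N\geq n\,d(f)$. Here $d(f)$ is the least degree of a rational space curve on which the points with parameters $f_1,\dots,f_k$ are always coplanar. No such reduction is a symmetry reduction (Theorem~\ref{thm:main}).

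\item With three foliations and three poles, $d(f)=3$. For the four poles $b_1,\,b_2,\,b_1+b_2,\,b_1-b_2$ one has $d(f)=\infty$ (Corollary~\ref{cor:examples}). Thus the four-dimensional form of the conjecture, with finite-dimensional gauge group and reductions as in Definitions~\ref{def:reduction} and~\ref{def:nondeg}, fails for a two-dimensional system with a rational $2\times2$ Lax pair.
\end{enumerate}
The negative statements concern the equations themselves. We do not assume that a reduction has any symmetry or that it reproduces the Lax pair \eqref{eq:lax}.

Section~\ref{sec:sato} treats the hierarchy. Section~\ref{sec:local} attaches a gauge-invariant rational function to every local reduction. Section~\ref{sec:ward} uses this function to prove the criterion, and Section~\ref{sec:conclusion} describes the scope of the results.

\section{Moving poles and the Sato-theoretic reduction}\label{sec:sato}

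All functions are holomorphic and all statements are local. We fix $n\geq2$ and put $\fg:=\mathfrak{sl}_n(\bbC)$.

\subsection{Lax systems with moving poles}

Let $B\subset\bbC^2$ be a domain with coordinates $b=(b_1,b_2)$. Let $f_1,\dots,f_k$ be functions on $B$ with pairwise distinct values and nowhere vanishing differentials. After shrinking $B$, each $df_i\wedge df_j$ vanishes either everywhere or nowhere. The level curves of each $f_i$ form a foliation of $B$.

Partial fractions give
\begin{equation}\label{eq:curvature}
d\Omega-\Omega\wedge\Omega=\sum_{i=1}^k\frac{E_i}{z-f_i},\qquad
E_i:=du_i\wedge df_i-\sum_{j\neq i}\frac{[u_i,u_j]}{f_i-f_j}\,df_i\wedge df_j .
\end{equation}
The system $\cE(f)$ is $E_1=\dots=E_k=0$.

Its linearization at $u=0$ has the solutions $u_i=\varphi_i(f_i)$, with arbitrary $\fg$-valued functions $\varphi_i$ of one variable. The system has Cauchy--Kovalevskaya form along any curve transverse to all the foliations. Hence any two linearized solutions $u',u''$ occur locally in a family of solutions
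\begin{equation}\label{eq:family}
u=\varepsilon_1u'+\varepsilon_2u''+O(|\varepsilon|^2).
\end{equation}

\subsection{Scaling constraint and relative coordinates}

Consider the ASDYM hierarchy with times $\boldsymbol t=(t_0,\dots,t_k)$, and write $\partial_m:=\partial/\partial t_m$. Its Sato--Wilson equations are
\begin{equation}\label{eq:SW}
(\partial_m-\lambda\partial_{m-1})W=-A_m(\boldsymbol t)W,\qquad 1\leq m\leq k,\qquad W\in\{W_0,W_\infty\}.
\end{equation}
Here $W_0$ and $W_\infty$ are invertible germs at $\lambda=0$ and $\lambda=\infty$, with $W_\infty(\infty)=I$. The relative coordinates of \cite{LZ} are, up to sign, the coefficients of
\[
\frac{W_\alpha(\eta)^{-1}W_\beta(\zeta)-I}{\zeta-\eta},\qquad \alpha,\beta\in\{0,\infty\}.
\]
Their zeroth row lists the coefficients of $W_0$ and $W_\infty$. In particular,
\[
W_\infty=I-w_{00}\lambda^{-1}+O(\lambda^{-2}),\qquad W_0(0)=I+w_{0,-1}=(I-w_{-1,0})^{-1}.
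\]

We impose the constraint
\begin{equation}\label{eq:scaling}
\sum_{m=0}^kt_m\partial_mw_{ij}=0,\qquad (i,j)\in\mathbb Z^2,
\end{equation}
which is equivalent to the scale invariance of $W_0$ and $W_\infty$. We work near a point where $\xi(\lambda):=\sum_mt_m\lambda^m$ has $k$ simple nonzero roots $r_1,\dots,r_k$. Scale-invariant functions are then functions of $r=(r_1,\dots,r_k)$.

\begin{theorem}[Scaling constraint]\label{thm:scaling}
Under \eqref{eq:scaling}, the Sato--Wilson equations are equivalent to
\begin{equation}\label{eq:ktime}
\frac{\partial W}{\partial r_i}=\frac{U_i(r)}{\lambda-r_i}\,W,\qquad 1\leq i\leq k,\qquad W\in\{W_0,W_\infty\},
\end{equation}
with $\lambda$-independent matrices $U_i$. These are given by
\begin{equation}\label{eq:U}
U_i=-\frac{\partial w_{00}}{\partial r_i}=-r_i\,\frac{\partial w_{0,-1}}{\partial r_i}\,(I-w_{-1,0}).
\end{equation}
\end{theorem}

\begin{proof}
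Differentiating $\xi(r_i)=0$ gives $\partial_mr_i=-r_i^m/\xi'(r_i)$. Therefore
\[
(\partial_m-\lambda\partial_{m-1})W=\sum_{i=1}^k\frac{r_i^{m-1}}{\xi'(r_i)}\,(\lambda-r_i)\frac{\partial W}{\partial r_i}.
\]
The matrix $(r_i^{m-1}/\xi'(r_i))_{m,i}$ is invertible. So \eqref{eq:SW} is equivalent to \eqref{eq:ktime}, with $A_m=-\sum_ir_i^{m-1}U_i/\xi'(r_i)$. The leading terms of \eqref{eq:ktime} at $\lambda=\infty$ and $\lambda=0$ give \eqref{eq:U}.
\end{proof}

\subsection{Restriction to surfaces}

Fix $b^0\in B$ and put $c_i:=f_i(b^0)$. Adding the same constant to all $f_i$ does not change $\cE(f)$, so we may assume $c_i\neq0$.

\begin{theorem}[Realization of all moving-pole systems]\label{thm:restriction}
Consider the germs at $r=c$ of $\SL_n$-valued solutions of \eqref{eq:SW} and \eqref{eq:scaling}, normalized by $W_0=W_\infty=I$ at $r=c$. The formula
\begin{equation}\label{eq:u}
u_i(b)=-\frac{\partial w_{00}}{\partial r_i}\bigl(f_1(b),\dots,f_k(b)\bigr)
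\end{equation}
maps them bijectively onto the germs at $b^0$ of solutions of $\cE(f)$.
\end{theorem}

\begin{proof}
The pull-back of \eqref{eq:ktime} by $r=f(b)$ is \eqref{eq:lax} with $z=\lambda$. Hence \eqref{eq:u} solves $\cE(f)$.

Conversely, let $u$ be a solution. Choose $\delta>0$ so that the discs $D_i:=\{|\lambda-c_i|<3\delta\}$ are disjoint and omit $0$. Let $D_\infty$ be the part of $\bbP^1$ where $|\lambda-c_i|>\delta$ for all $i$, and shrink $B$ so that $|f_i-c_i|<\delta$. For $\lambda\in D_\infty$, let $\Psi(b,\lambda)$ solve \eqref{eq:lax} with $\Psi(b^0,\lambda)=I$. Choose curves $\gamma_i$ with $\gamma_i(c_i)=b^0$ and $f_i(\gamma_i(s))=s$, and set
\[
g_i(s,\lambda):=\Psi(\gamma_i(s),\lambda).
\]
By \eqref{eq:lax}, $(\partial_sg_i)g_i^{-1}$ extends to $D_i$ with at most a simple pole at $\lambda=s$.

We seek $W(r,\lambda)$, holomorphic and invertible on $D_\infty$ and equal to $I$ at infinity, such that each
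\begin{equation}\label{eq:RH}
H_i:=W(r,\lambda)\,g_i(r_i,\lambda)^{-1}
\end{equation}
extends holomorphically and invertibly to $D_i$. The jump matrices of this Riemann--Hilbert problem equal $I$ at $r=c$. It therefore has a unique solution for $r$ near $c$, holomorphic in $r$, and $\det W=1$ by Liouville's theorem.

By \eqref{eq:RH}, $(\partial W/\partial r_i)W^{-1}$ extends to $\bbP^1$ with at most a simple pole at $r_i$, and it vanishes at infinity. So $W$ satisfies \eqref{eq:ktime}. Its germs at $0$ and $\infty$ form a normalized solution of the constrained hierarchy.

The matrix $\Psi(b,\lambda)g_i(f_i(b),\lambda)^{-1}$ is the parallel transport along a level curve of $f_i$. On that curve the $i$th term of $\Omega$ vanishes, so the transport is holomorphic and invertible on $D_i$. Uniqueness gives $W(f(b),\lambda)=\Psi(b,\lambda)$, and hence $U_i\circ f=u_i$.

Finally, take any normalized solution that induces $u$. Its two germs extend to a single fundamental solution $W$ of \eqref{eq:ktime} on $D_\infty$, and $W(f(b),\lambda)=\Psi(b,\lambda)$. The matrix \eqref{eq:RH} is then the transport from $f(\gamma_i(r_i))$ to $r$ inside a hyperplane $r_i=\mathrm{const}$. It extends to $D_i$, so $W$ solves the same Riemann--Hilbert problem. This proves injectivity.
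\end{proof}

\begin{remark}
The compatibility conditions of \eqref{eq:ktime} are the Schlesinger equations for $\partial U_i/\partial r_j$ with $i\neq j$, without the equations for $i=j$. Schlesinger's system itself is a known reduction of a generalized ASDYM system \cite{MW}. For $k=2$, problem \eqref{eq:RH} is of the kind used for the Ernst equation in \cite{HE,Alekseev}; see also \cite{KK}.
\end{remark}

\section{Local reductions and the spectral function}\label{sec:local}

Theorem~\ref{thm:restriction} uses $k+1$ times, and it extends $u$ away from a surface by solving a Riemann--Hilbert problem. We now ask for a four-dimensional gauge field given by local formulas in $u$. In this section the $f_i$ define at least two foliations.

\subsection{Local reductions}

On $\bbC^4$, with coordinates $X=(x_1,x_2,y_1,y_2)$, put
\[
\cD_a:=\partial_{x_a}-\lambda\partial_{y_a},\qquad a=1,2,\quad\lambda\in\bbP^1 .
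\]
The integral surfaces of $\cD_1,\cD_2$ are the $\alpha$-planes. A connection $d-\cA$ is anti-self-dual if it is flat on each of them. The $\alpha$-plane through $X$ with parameter $\lambda$ is labelled by the twistor
\[
Z(X,\lambda):=[1:\lambda:y_1+\lambda x_1:y_2+\lambda x_2]\in\bbP^3 .
\]
For fixed $X$ these points form a line $L_X$. We use three standard facts \cite{MW}:
\begin{itemize}
\item distinct $\alpha$-planes through $X$ have complementary tangent planes;
\item when $X$ ranges over an open part of the $\alpha$-plane $Z$, the line $L_X$ ranges over an open set of lines through $Z$;
\item conformal Killing fields act on $\bbP^3$ through $\mathfrak{sl}_4$.
\end{itemize}

\begin{definition}[Local reduction]\label{def:reduction}
A \emph{local reduction of size $N$} consists of a submersion $\pi$ from a ball $U\subset\bbC^4$ to $B$ and a $\gl_N$-valued one-form $\cA[u]$ on $U$, subject to the following conditions.
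\begin{enumerate}
\item[(i)] The coefficients of $\cA[u]$ are holomorphic functions of $X$ and of a finite jet of $u$ at $\pi(X)$, defined near the zero jet.
\item[(ii)] $\cA[u]$ is anti-self-dual whenever $u$ solves $\cE(f)$.
\item[(iii)] The quadratic $\Delta(X,\lambda):=\pi^*(db_1\wedge db_2)(\cD_1,\cD_2)$ is not identically zero.
\end{enumerate}
It is \emph{exact} if the converse of (ii) holds. It is a \emph{symmetry reduction} if the fibres of $\pi$ are the orbits of a two-dimensional algebra of conformal Killing fields that preserves $\cA[u]$, up to gauge transformations independent of $u$.
\end{definition}

Condition (iii) says that a generic $\alpha$-plane projects onto an open part of $B$. The ASDYM linear system then yields zero-curvature representations of $\cE(f)$. We regard $\Delta$ as a binary form in $\lambda$, and we write $f_i$ also for $f_i\circ\pi$.

\subsection{Characteristic elements and the current algebra}

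Let $S$ be the intersection of $U$ with an $\alpha$-plane on which $\Delta\not\equiv0$. The set $S^\circ:=S\cap\{\Delta\neq0\}$ is connected, and $\pi$ is a local isomorphism on it. Choose a $u$-independent gauge on $S$ in which $\cA[0]|_S=0$. Linearize $\cA[u]|_S$ at $u=0$ in the direction $u_i=\varphi(f_i)$, $u_j=0$ for $j\neq i$. The result has the form
\[
\theta_i[\varphi]=\sum_{r=0}^m\theta_{ir}\,\varphi^{(r)}(f_i),
\]
where the $\theta_{ir}$ are $\Hom(\fg,\gl_N)$-valued one-forms, holomorphic on all of $S$.

\begin{lemma}[Characteristic elements]\label{lem:char}
There are unique holomorphic maps $C_i,h_{ir}:S^\circ\to\Hom(\fg,\gl_N)$ such that, for all $\varphi$,
\begin{equation}\label{eq:normal}
\theta_i[\varphi]=C_i\,\varphi(f_i)\,df_i+d\Bigl(\sum_{r<m}h_{ir}\,\varphi^{(r)}(f_i)\Bigr).
\end{equation}
Moreover, $C_i$ is locally a function of $f_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:family}, $\theta_i[\varphi]$ is closed for all $\varphi$. The coefficient of $\varphi^{(m+1)}$ in its differential gives $\theta_{im}=h\,df_i$ for some $h$ on $S^\circ$. If $m\geq1$, subtracting $d(h\varphi^{(m-1)})$ lowers $m$. When $m=0$, closedness gives $dC_i\wedge df_i=0$.

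In the difference of two representations \eqref{eq:normal}, the highest nonzero $h_{ir}$ would produce an uncancelled term $h_{ir}\varphi^{(r+1)}df_i$. This proves uniqueness.
\end{proof}

The $C_i$ are the characteristic elements of Marvan \cite{Marvan} (see also \cite{Sakovich}), evaluated at $u=0$. A gauge transformation depending holomorphically on $X$ and on the jet of $u$ only conjugates them, because its linear part contributes to the exact term in \eqref{eq:normal}.

Evaluating \eqref{eq:normal} on a vector field gives
\begin{equation}\label{eq:euler}
C_i=\sum_r(-\partial)^r\theta_{ir}(\partial),\qquad \partial:=(\cD_af_i)^{-1}\cD_a ,
\end{equation}
for any $a$ with $\cD_af_i\neq0$. In the original gauge, $\partial$ acts on matrices through the covariant derivative of $\cA[0]$. Consequently, traces of products of the values of $C_i,\partial C_i,\partial^2C_i,\dots$ are meromorphic on $U\times\bbP^1$ and holomorphic where $\Delta\neq0$.

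\begin{proposition}[Current algebra]\label{prop:current}
There is a rational function $C(s)$ with values in $\Hom(\fg,\gl_N)$ such that $C_i=C(f_i)$ on $S^\circ$ for all $i$. It satisfies
\begin{equation}\label{eq:current}
[C(s)v,\,C(s')v']=\frac{C(s)-C(s')}{s-s'}\,[v,v'],\qquad v,v'\in\fg .
\end{equation}
\end{proposition}

\begin{proof}
Identify a small open part of $S^\circ$ with its image in $B$. For each $l$, choose coordinates $(f_l,\sigma_l)$, and apply the gauge transformation $\exp(-\sum_{l,r}h_{lr}\partial_{f_l}^ru_l)$. The linear part of the new connection form $\Theta$ is $\sum_lC_l(u_l)\,df_l$, plus terms containing some $\partial_{\sigma_l}u_l$. On solutions, $\partial_{\sigma_l}u_l$ is quadratic in $u$. Hence, on solutions,
\[
\Theta=\sum_lC_l(u_l)\,df_l+Q[u]+O(u^3),
\]
where $Q$ is a quadratic differential operator.

Take $i,j$ with $df_i\wedge df_j\neq0$, and use $s=f_i$, $s'=f_j$ as coordinates. In \eqref{eq:family}, let the only nonzero components of $u',u''$ be $u'_i=\varphi(s)v$ and $u''_j=\psi(s')v'$, with scalar $\varphi,\psi$. By \eqref{eq:curvature}, the coefficient $\chi$ of $\varepsilon_1\varepsilon_2$ in $u$ satisfies
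\[
d\chi_i\wedge df_i=-d\chi_j\wedge df_j=\frac{[v,v']}{s-s'}\,\varphi\psi\,ds\wedge ds',
\qquad d\chi_l\wedge df_l=0\quad(l\neq i,j).
\]
The coefficient of $\varepsilon_1\varepsilon_2$ in $d\Theta=\Theta\wedge\Theta$ is therefore
\begin{equation}\label{eq:second}
\Bigl([C_i(s)v,C_j(s')v']-\frac{C_i(s)-C_j(s')}{s-s'}[v,v']\Bigr)\varphi\psi\,ds\wedge ds'=dQ',
\end{equation}
where $Q'$ is a one-form that is bilinear in the jets of $\varphi$ and $\psi$.

The map
\[
\sum_{p,q}M_{pq}(s,s')\,\varphi^{(p)}\psi^{(q)}\longmapsto\sum_{p,q}(-\partial_s)^p(-\partial_{s'})^qM_{pq}
\]
annihilates total derivatives in $s$ and in $s'$. Applying it to \eqref{eq:second} shows that the expression in parentheses vanishes.

Let $\{e_\mu\}$ and $\{e^\mu\}$ be dual bases of $\fg$ for the Killing form, so that $\sum_\mu[e_\mu,[e^\mu,v]]=v$. Define an endomorphism $T_s$ of $\Hom(\fg,\gl_N)$ by
\[
(T_sY)v:=\sum_\mu\bigl[C_i(s)e_\mu,\;Y[e^\mu,v]\bigr].
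\]
In the relation just obtained, replace $(v,v')$ by $(e_\mu,[e^\mu,v])$ and sum over $\mu$. This gives
\begin{equation}\label{eq:resolvent}
C_j(s')=\bigl(1-(s'-s)T_s\bigr)^{-1}C_i(s).
\end{equation}
So $C_j$ extends to a rational function, and its value at $s'=s$ is $C_i(s)$.

Since there are at least two foliations, all the $C_l$ are thus restrictions of one rational function $C$. The identities $C_l=C(f_l)$ and \eqref{eq:current} extend by analytic continuation.
\end{proof}

\subsection{The spectral function and nondegeneracy}

Let $v_0,v_+,v_-$ be the standard $\mathfrak{sl}_2$-triple in the upper left corner of $\fg$. The \emph{spectral function} of the $\alpha$-plane $Z$ is the gauge invariant
\[
\kappa(s;Z):=\tfrac12\tr\bigl(C(s)v_0\,[C(s)v_+,\,C(s)v_-]\bigr).
\]

\begin{proposition}[Poles of the spectral function]\label{prop:kappa}
One has
\begin{equation}\label{eq:kappa}
\kappa(s;Z)=\sum_\sigma\frac{m_\sigma}{(z_\sigma-s)^3},
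\end{equation}
with positive integers $m_\sigma$ and at most $N/n$ distinct poles $z_\sigma$. No function $f_i$ takes a value $z_\sigma$ anywhere on $S$.
\end{proposition}

\begin{proof}
Expand $C(s)=\sum_{p\geq0}(s-s_0)^pc_{p+1}$ at a regular point $s_0$. Equation \eqref{eq:current} becomes $[c_pv,c_qv']=c_{p+q}[v,v']$. Thus $\rho(v\otimes\tau^p):=c_pv$ is a representation of $\fg\otimes\tau\bbC[\tau]$.

Since $C$ is rational, the $c_p$ satisfy a linear recurrence. So $\rho$ factors through $\fg\otimes\mathcal R$ for a finite-dimensional quotient $\mathcal R$ of $\tau\bbC[\tau]$. Write
\[
\mathcal R=\mathcal N\oplus\bigoplus_\sigma\bbC\,\epsilon_\sigma,\qquad \tau\equiv\sum_\sigma\tau_\sigma\epsilon_\sigma\pmod{\mathcal N},
\]
where $\mathcal N$ is the nilradical, the $\epsilon_\sigma$ are orthogonal idempotents, and the $\tau_\sigma$ are distinct and nonzero. The restrictions $\rho_\sigma$ of $\rho$ to $\fg\otimes\epsilon_\sigma$ are commuting representations of $\fg$.

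The solvable ideal $\fg\otimes\mathcal N$ acts by scalars on each composition factor of $\bbC^N$. The alternating form $\tr(Y_1[Y_2,Y_3])$ on the image of $\rho$ therefore vanishes if one argument comes from this ideal. It also vanishes if two arguments come from different $\rho_\sigma$.

Now $C(s)v=\rho\bigl(v\otimes\tau(1-(s-s_0)\tau)^{-1}\bigr)$. This gives \eqref{eq:kappa}, with
\[
z_\sigma=s_0+\tau_\sigma^{-1},\qquad m_\sigma=\tfrac12\tr\rho_\sigma(v_0)^2 .
\]
The number $m_\sigma$ is a positive integer if $\rho_\sigma\neq0$, and we discard the other $\sigma$.

Decompose $\bbC^N$ under the direct sum of the remaining copies of $\fg$. An irreducible summand on which $j$ copies act nontrivially has dimension at least $n^j\geq jn$. Hence there are at most $N/n$ poles.

For the last assertion, let $X\in S$ and $c:=f_i(X)$. Choose a small disc in $S$, centred at $X$, on which neither $\Delta$ nor $f_i-c$ vanishes identically. Integrate \eqref{eq:normal} around a small circle in this disc. The left side is holomorphic on the disc, and the $h_{ir}$ are single-valued on $S^\circ$. It follows that $\operatorname{Res}_{s=c}C(s)\varphi(s)=0$ for every polynomial $\varphi$. So $C$, and with it $\kappa$, is regular at $c$.
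\end{proof}

\begin{definition}[Nondegeneracy]\label{def:nondeg}
A local reduction is \emph{nondegenerate} if $\kappa(s;Z)$ depends on $Z$.
\end{definition}

\begin{remark}
Some condition of this kind is necessary. Any conservation law $\beta_1db_1+\beta_2db_2$ of any equation, integrable or not, gives the abelian ASDYM field $\beta_1dy_1+\beta_2dy_2$, with $\pi(X)=(x_1,x_2)$. Definition~\ref{def:nondeg} excludes solvable gauge algebras, for which $\kappa=0$. It also excludes reductions whose spectral parameter can be gauged away.

It retains every reduction that produces the Lax pair \eqref{eq:lax}. Suppose that the connections on the $\alpha$-planes are gauge equivalent to block triangular ones with a diagonal block $\Omega(z)$, where $z$ is a nonconstant function of $Z$. Then $\kappa$ is the sum of the spectral functions of the diagonal blocks. Since all $m_\sigma$ are positive, $z$ is a pole of $\kappa$.
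\end{remark}

\section{The Ward conjecture in four dimensions}\label{sec:ward}

\subsection{The coplanarity criterion}

\begin{definition}[Coplanarity degree]
Let $d(f)$ be the least $d$ with the following property. There is a vector space $V$ of polynomials of degree at most $d$, with $\dim V\leq4$, that contains for each $b\in B$ a nonzero polynomial vanishing at $f_1(b),\dots,f_k(b)$. If there is no such $d$, put $d(f):=\infty$.
\end{definition}

Clearly $d(f)\geq k$. For a basis $\{P_A\}$ of $V$, the condition says that the matrix $(P_A(f_i))$ has rank less than $\dim V$. It therefore holds on $B$ as soon as it holds on a nonempty open subset. When $\dim V=4$, it says that the points with parameters $f_1(b),\dots,f_k(b)$ on the curve $[P_0:P_1:P_2:P_3]$ are coplanar.

\begin{theorem}[Existence and least size of reductions]\label{thm:main}
Suppose that $f_1,\dots,f_k$ define at least three foliations.
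\begin{enumerate}
\item[(a)] The system $\cE(f)$ has a nondegenerate local reduction of size $N$ if and only if $N\geq n\,d(f)$.
\item[(b)] If $d(f)<\infty$, then near a generic point of $B$ there is an exact nondegenerate local reduction, linear in $u$, with gauge group $\SL_{n\,d(f)}$.
\item[(c)] No nondegenerate local reduction of $\cE(f)$ is a symmetry reduction.
\end{enumerate}
\end{theorem}

We number the poles so that $df_1,df_2,df_3$ are pairwise independent.

\subsection{Construction of the reduction}

The fibres of $\pi$ will be the $\alpha$-planes labelled by a surface in twistor space, as in the Kerr theorem \cite{PR}. Other gauge fields attached to such congruences appear in \cite{KR}. We also replace the spectral parameter by a companion matrix. This is the usual direct image under a covering of the spectral line, familiar from equations of KdV type \cite{MS,MW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
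Put $d:=d(f)\geq3$ and enlarge $V$ to dimension four. By minimality, $V$ contains a polynomial of degree exactly $d$.

Near a generic point $b^0$, choose nonzero $p_b\in V$, holomorphic in $b$, with $p_b(f_i(b))=0$ for all $i$. The map $b\mapsto[p_b]\in\bbP(V)$ has discrete fibres, since $f_1$ and $f_2$ are roots of $p_b$. We may thus assume that it is an immersion at $b^0$. We may also assume that no $f_i(b^0)$ is a common zero of $V$.

Let $P_0:=p_{b^0}$, and choose $P_2,P_3$ so that $P_0,P_2,P_3$ span the tangent plane at $[P_0]$. Choose $P_1$ outside this plane, of degree $d$, with $P_1(f_i(b^0))\neq0$ for all $i$. After rescaling $p_b$ and changing the coordinates on $B$, we have $b^0=0$ and
\[
p_b=P_0+\ell(b)P_1+b_1P_2+b_2P_3,\qquad \ell(0)=0 .
\]

Define $b=\pi(X)$ near $X=0$ by
\begin{equation}\label{eq:kerr}
b_a=y_a+\ell(b)\,x_a,\qquad a=1,2 .
\end{equation}
Applying $\cD_a$ to \eqref{eq:kerr} gives
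\[
d\pi(\cD_a)=(\ell-\lambda)Y_a ,
\]
where $Y_1,Y_2$ are the columns of the inverse of the matrix $(\delta_{ac}-x_a\,\partial\ell/\partial b_c)$. They are independent of $\lambda$ and form a basis. In particular $\Delta\not\equiv0$.

The polynomial
\[
P:=P_0+\lambda P_1+(y_1+\lambda x_1)P_2+(y_2+\lambda x_2)P_3
\]
depends only on $Z(X,\lambda)$. By \eqref{eq:kerr},
\[
P=p_b+(\lambda-\ell)q,\qquad q:=P_1+x_1P_2+x_2P_3 ,
\]
and $q(f_i)\neq0$ near $X=0$. For generic $\lambda$, the polynomial $P$ has degree $d$ and $P(f_i)\neq0$. Let $M$ be the matrix of multiplication by $z$ on $\bbC[z]/(P)$, in the basis $1,z,\dots,z^{d-1}$. It is constant on $\alpha$-planes.

We claim that $R_i:=(\ell-\lambda)(M-f_i)^{-1}$ is a polynomial of degree at most one in $\lambda$. For a polynomial $h$ of degree less than $d$, write
\[
h=\frac{h(f_i)}{q(f_i)}\,q+(z-f_i)h_i,\qquad \deg h_i<d .
\]
Since $(\ell-\lambda)q=p_b$ modulo $P$, we obtain
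\begin{equation}\label{eq:Ri}
R_ih=\frac{h(f_i)}{q(f_i)}\,\frac{p_b(z)}{z-f_i}+(\ell-\lambda)h_i .
\end{equation}
Both terms are polynomials in $z$ of degree less than $d$, with coefficients holomorphic in $X$. This proves the claim.

Consequently there is a unique one-form $\cA[u]$ near $X=0$, with values in $\gl_d\otimes\fg\subset\mathfrak{sl}_{nd}$, such that
\[
\cA[u](\cD_a)=\sum_{i=1}^kdf_i(Y_a)\,R_i\otimes u_i,\qquad a=1,2 .
\]
On a generic $\alpha$-plane it restricts to $\sum_i(M-f_i)^{-1}\otimes u_i\,df_i$, with $M$ constant. By \eqref{eq:curvature}, its curvature there is
\[
\sum_{i=1}^k(M-f_i)^{-1}\otimes\pi^*E_i .
\]
The matrices $(M-f_i)^{-1}$ are linearly independent. Indeed, multiplying them by $\prod_j(M-f_j)$ gives the independent polynomials $\prod_{j\neq i}(z-f_j)$, of degree $k-1<d$. Thus $\cA[u]$ is anti-self-dual exactly when $u$ solves $\cE(f)$.

Finally, $C(s)v=(M-s)^{-1}\otimes v$, so $\kappa=\tr(M-s)^{-3}$. Its poles are the roots of $P$, and these vary with $Z$.
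\end{proof}

Adding a zero block gives the ``if'' part of (a).

\subsection{Necessity of the criterion}

Fix a nondegenerate local reduction of size $N$. Let $\mathcal T\subset\bbP^3$ be the connected open set of $\alpha$-planes that meet $U$. We use the following classical theorem \cite{Barth}: a meromorphic function on a connected neighbourhood of a line in $\bbP^3$ is the restriction of a rational function.

\begin{lemma}[Algebraicity of the poles]\label{lem:algebraic}
There is an irreducible polynomial $R(s;Z)$, homogeneous of degree $\delta\geq1$ in $Z$, with $1\leq\deg_sR\leq N/n$, that has the following property. For $Z$ in a dense open set $\mathcal T'\subset\mathcal T$, the spectral function is defined and all roots of $R(\,\cdot\,;Z)$ are poles of $\kappa(\,\cdot\,;Z)$.
\end{lemma}

\begin{proof}
Where $\Delta\neq0$, put $\tau_\sigma:=(z_\sigma-f_1)^{-1}$. For $l\geq3$, the sum $\varpi_l:=\sum_\sigma m_\sigma\tau_\sigma^l$ is a nonzero constant multiple of $\partial_s^{l-3}\kappa$ at $s=f_1$. By \eqref{eq:euler}, it is meromorphic on $U\times\bbP^1$.

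Let $e\leq N/n$ be the largest number of poles that occurs. Where there are $e$ poles,
\[
\det(\varpi_{3+l+l'})_{0\leq l,l'<e}=\prod_\sigma m_\sigma\tau_\sigma^3\prod_{\sigma<\sigma'}(\tau_\sigma-\tau_{\sigma'})^2\neq0,
\]
and the determinant vanishes where there are fewer. The coefficients of $\prod_\sigma(\tau-\tau_\sigma)$ are those of the linear recurrence satisfied by the $\varpi_l$. By Cramer's rule they are meromorphic on $U\times\bbP^1$. The same is then true of the coefficients of $F(s):=\prod_\sigma(s-z_\sigma)$.

The coefficients of $F$ are constant on $\alpha$-planes, and these meet $U$ in convex sets. They therefore descend to meromorphic functions on $\mathcal T$, and so they are rational in $Z$.

If they were all constant, the $z_\sigma$ would be constant. The integers $m_\sigma$ would then be holomorphic, hence constant, and $\kappa$ would not depend on $Z$. So some coefficient is nonconstant. Clear the denominators of $F$ without introducing a common factor, and take for $R$ an irreducible factor that involves $Z$.
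\end{proof}

Since $R$ is irreducible and involves $s$, the set $\mathcal B:=\{Z:R(\,\cdot\,;Z)\equiv0\}$ contains no surface.

\begin{lemma}[Fibres of the projection]\label{lem:fibres}
After shrinking $U$, the fibre $\pi^{-1}(b)$ is an open part of an $\alpha$-plane $Z_*(b)$, and $Z_*$ is an immersion. For each $i$, all derivatives of $R(f_i(b);Z)$ of order $\delta-1$ in $Z$ vanish at $Z_*(b)$.
\end{lemma}

\begin{proof}
Consider the binary forms of degree $\delta$ in $\lambda$
\[
\varrho_i(X,\lambda):=R\bigl(f_i(X);Z(X,\lambda)\bigr).
\]
None vanishes identically, by Lemma~\ref{lem:algebraic} and the last assertion of Proposition~\ref{prop:kappa}. Shrink $U$ around a generic point so that the zeros of $\Delta$ and of all the $\varrho_i$ are holomorphic functions of $X$. We may assume that any two of these functions agree either everywhere or nowhere.

Let $\lambda_*(X)$ be a zero of $\varrho_i$, and put $\zeta(X):=Z(X,\lambda_*(X))$. We may assume that $\zeta$ has constant rank. Its fibres lie in $\alpha$-planes, so the rank is two or three.

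If the rank were three, the image of $\zeta$ would meet $\mathcal T'$. At some $X$, the value $f_i(X)$ would then be a pole of the spectral function of an $\alpha$-plane through $X$. This contradicts Proposition~\ref{prop:kappa}.

So the rank is two, and the fibres of $\zeta$ are open parts of $\alpha$-planes. The image of $\zeta$ is a surface, hence is not contained in $\mathcal B$. On a generic fibre, $f_i$ is a root of a fixed nonzero polynomial, and is therefore constant. We conclude:
\begin{equation}\label{eq:tangent}
\text{at every zero $\lambda_*$ of $\varrho_i$, one has $\cD_1f_i=\cD_2f_i=0$, and so $\Delta=0$.}
\end{equation}

Each of $\varrho_1,\varrho_2,\varrho_3$ has a zero, while $\Delta$ has at most two. Hence two of them have a common zero $\lambda_*$. The corresponding differentials are independent, so $d\pi$ annihilates the $\alpha$-plane with parameter $\lambda_*$. The fibres of $\pi$ are therefore those of $\zeta$, and $\zeta=Z_*\circ\pi$ with $Z_*$ an immersion.

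Every other $\alpha$-plane through $X$ is complementary to the fibre. So $\lambda_*$ is the only zero of $\Delta$. By \eqref{eq:tangent}, it is the only zero of each $\varrho_i$, $1\leq i\leq k$, and it has multiplicity $\delta$.

Fix $b$ and let $X$ range over $\pi^{-1}(b)$. The form $R(f_i(b);\,\cdot\,)$ then vanishes to order $\delta$ at $Z_*(b)$ along an open set of lines through that point. All its Taylor terms of order less than $\delta$ at $Z_*(b)$ must vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a), necessity]
For generic $b$ we have $Z_*(b)\notin\mathcal B$. By Euler's identity, $R$ is a combination of its derivatives of order $\delta-1$ in $Z$, with coefficients polynomial in $Z$. Hence one of these derivatives, evaluated at $Z_*(b)$, is a nonzero polynomial in $s$ for generic $b$.

This derivative is linear in $Z$, so it has the form $\sum_{A=0}^3Z^AP_A(s)$ with $\deg P_A\leq N/n$. By Lemma~\ref{lem:fibres}, the nonzero polynomial $\sum_AZ_*^A(b)P_A$ vanishes at every $f_i(b)$. The span of $P_0,\dots,P_3$ shows that $d(f)\leq N/n$.
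\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that the reduction is a symmetry reduction with algebra $\mathfrak h$. Each $\alpha$-plane $Z_*(b)$ is an orbit, so $\mathfrak h$ fixes the surface $Z_*(\pi(U))$ pointwise. Every nonzero element of $\mathfrak h\subset\mathfrak{sl}_4$ thus has a three-dimensional eigenspace containing this surface.

The surface therefore lies in a plane $l(Z)=0$. Modulo the Euler field, the elements of $\mathfrak h$ are the vector fields $l(Z)\partial_\nu$, where $\nu$ ranges over a two-dimensional subspace of $\bbC^4$.

The flows of $\mathfrak h$ preserve $\pi$ and the gauge class of $\cA[u]$, so they preserve $\kappa$. Hence they preserve the irreducible hypersurface $R=0$, and $R$ divides $l\,\partial_\nu R$. As $R$ involves $s$, it divides $\partial_\nu R$. Comparing degrees gives $\partial_\nu R=0$.

So $R$ depends on $Z$ only through two linear forms. For generic $b$, the roots $f_i(b)$ of $R(\,\cdot\,;Z_*(b))$ are then functions of the ratio of these forms. This contradicts $df_1\wedge df_2\neq0$.
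\end{proof}

\begin{remark}\label{rem:two}
Three foliations are needed in Theorem~\ref{thm:main}. For $k=2$, use $f_1,f_2$ as coordinates and put
\[
f_a=-\frac{y_a}{x_a},\qquad \cA=u_1\frac{dx_1}{x_1}+u_2\frac{dx_2}{x_2}.
\]
Then $\cD_af_c=\delta_{ac}(\lambda-f_a)/x_a$, so $\cA$ restricts to $\Omega(\lambda)$ on $\alpha$-planes. This is a symmetry reduction of size $n$, by the two scalings of the pairs $(x_a,y_a)$.
\end{remark}

\subsection{Examples and a counterexample}

\begin{corollary}[Three and four poles]\label{cor:examples}
Suppose that the differentials $df_i$ are pairwise independent.
\begin{enumerate}
\item[(a)] If $k=3$, then $d(f)=3$.
\item[(b)] If $k=4$ and $f_1+f_2+f_3+f_4$ is constant, then $d(f)=4$.
\item[(c)] If four of the $f_i$ are algebraically independent over $\bbC$, then $d(f)=\infty$.
\item[(d)] If $f=(b_1,\,b_2,\,b_1+b_2,\,b_1-b_2)$, then $d(f)=\infty$.
\end{enumerate}
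\end{corollary}

\begin{proof}
For (a), take all polynomials of degree at most three. For (b), take the span of $1,z,z^2,z^4-cz^3$, where $c=\sum_if_i$. In both cases the lower bound is $d(f)\geq k$.

For (c) and (d), suppose that a space $V$ exists, and enlarge it to dimension four. Choose a basis of monic polynomials $P_A$ with distinct degrees $d_A$. The determinant $\det(P_A(z_i))$ is a nonzero polynomial in $z_1,\dots,z_4$, and it must vanish when the $z_i$ are any four of the poles. This is impossible in case (c).

In case (d), $\det(P_A(f_i))$ is a polynomial in $b$. Its homogeneous part of degree $\sum_Ad_A$ is $\det(f_i^{\,d_A})$. At $b=(3,1)$ the $f_i$ are the distinct positive numbers $3,1,4,2$. By Descartes' rule of signs, a nonzero real polynomial with at most four terms has at most three positive roots. So this homogeneous part is nonzero, which is a contradiction.
\end{proof}

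Written out, the system in (d) is
\begin{equation}\label{eq:counter}
\begin{aligned}
\partial_{b_2}u_1&=\frac{[u_1,u_3+u_4]}{b_2}-\frac{[u_1,u_2]}{b_1-b_2},\\
\partial_{b_1}u_2&=\frac{[u_2,u_1]}{b_1-b_2}+\frac{[u_2,u_3]}{b_1}+\frac{[u_2,u_4]}{b_1-2b_2},\\
(\partial_{b_1}-\partial_{b_2})u_3&=\frac{[u_3,u_2]}{b_1}-\frac{[u_3,u_1+u_4]}{b_2},\\
(\partial_{b_1}+\partial_{b_2})u_4&=\frac{[u_4,u_1+u_3]}{b_2}-\frac{[u_4,u_2]}{b_1-2b_2}.
\end{aligned}
\end{equation}
For $n=2$ it has the $2\times2$ Lax pair \eqref{eq:lax}, and all its local solutions are given by the Riemann--Hilbert problem \eqref{eq:RH}. By Theorem~\ref{thm:main}, it is not a nondegenerate local reduction of the four-dimensional ASDYM equations with any finite-dimensional matrix gauge group. Table~\ref{tab:summary} collects these cases.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
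\hline
Poles & Hierarchy & Least size in four dimensions & Symmetry reduction\\
\hline
$k=2$ & yes & $n$ & yes\\
$k=3$ & yes & $3n$ & no\\
$k=4$, $\sum_if_i$ constant & yes & $4n$ & no\\
System \eqref{eq:counter} & yes & no reduction & no\\
\hline
\end{tabular}
\caption{Realization in the hierarchy and nondegenerate local reductions, for poles with pairwise independent differentials.}
\label{tab:summary}
\end{table}

\section{Concluding remarks}\label{sec:conclusion}

For the systems $\cE(f)$, the two readings of the Ward conjecture have different answers. The hierarchy realizes every such system, and the fields are recovered from the relative coordinates by \eqref{eq:u}. Once there are three foliations, the four-dimensional equations realize exactly the systems with coplanar poles, and they do so only through reductions that do not come from conformal symmetries. Ward's allowance for generalizations of the ASDYM equations thus matters already in two dimensions.

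The following questions lie outside our results.
\begin{enumerate}
\item Definition~\ref{def:reduction} covers gauge potentials that depend on finitely many derivatives of $u$ and are regular at $u=0$. We make no claim about potentials that are singular there, that depend on nonlocal variables, or that take values in infinite-dimensional algebras.

\item We have not classified the systems with only two foliations and more than two poles. In that case the two zeros of $\Delta$ may remain distinct in Lemma~\ref{lem:fibres}.

\item Moving poles of higher order, and systems with both moving and fixed poles, require an extension of Proposition~\ref{prop:current}.

\item All constructions here are complex. Real forms of the reductions \eqref{eq:kerr}, and lattice versions of the constraint \eqref{eq:scaling}, remain to be studied.
\end{enumerate}

\end{document}
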